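\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Pmic}{\mathrm{P}_{\mathrm{mic}}}
\newcommand{\Pcan}{\mathrm{P}_{\mathrm{can}}}
\newcommand{\eee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Dense random graphs under an exact subgraph constraint:\\ local limit theorems in all phases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{microcanonical ensemble} is the uniform distribution on the graphs with exactly $m$ copies of a given graph $F$. Large deviation theory specifies $m$ only to leading order, while the known local limit theorems concern values near the mean in the Erd\H{o}s--R\'enyi random graph. We prove that, for every connected $F$ and every density in $(0,1)$, the large deviation principle holds at \emph{each single integer} $m$ and can be \emph{differentiated} in $m$: the ratio of the probabilities of $m$ and $m+1$ is governed by the slope of the rate function. This holds in every dense exponential random graph model, with parameters of either sign. No knowledge of the optimal graphons is needed, so the phases with breaking of ensemble equivalence and with replica symmetry breaking are included. We also prove a local limit theorem for all these models, and a version in which the number of edges is prescribed as well.

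As applications, we show that connected subgraph counts in $G(n,p)$ have a unimodal distribution away from the two extreme densities. In the interior of the phase of ensemble equivalence above the unconstrained density, we compute the relative entropy of the two ensembles up to $o(1)$, and prove that the gap between their expected maximal eigenvalues tends to zero. The proofs rest on an exact decomposition of an exponential random graph into uniform distributions on large subcubes.
\end{abstract}

\section{Introduction and main results}

Section~\ref{ss.back} describes the problem and earlier work. Section~\ref{ss.def} introduces the models. Section~\ref{ss.main} contains the theorems, and Section~\ref{ss.disc} comments on their scope and on the proofs.

\subsection{Background and motivation}\label{ss.back}

A constraint on a random graph can be imposed on every realisation (\emph{microcanonical ensemble}) or on average (\emph{canonical ensemble}). For dense graphs on $n$ vertices, \emph{breaking of ensemble equivalence} (BEE) means that the relative entropy $S_n$ of the two ensembles is of order $n^2$. A variational formula for $\lim n^{-2}S_n$ was given in \cite{dHMRS}. Den Hollander and Markering \cite{dHM} used it to show that a constraint on a single graph $F$ can cause BEE, and located the BEE-phase.

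If $F$ has $v$ vertices, then its number of copies has size $n^v$ and normal fluctuations of size $n^{v-1}$. A hard constraint fixes this number to within one unit. Existing results reach that precision only in a narrow range.
\begin{itemize}
\item \underline{Large deviations:} The principle of Chatterjee and Varadhan \cite{CV} counts the graphs in a window of width $\eps n^v$. For this reason the entropy in \cite{RS,KRRS} is defined with a tolerance that is removed after $n\to\infty$. The optimal graphons are constant in the \emph{replica symmetric} region \cite{LZ}. Outside it they are known only in special cases (see \cite{Lim}).
\item \underline{Local limit theorems:} Following work on triangles \cite{GK} and cliques \cite{B}, Sah and Sawhney \cite{SS} proved a local central limit theorem for all connected $F$ in $G(n,p)$ and $G(n,M)$. A joint version is in \cite{SSZ}. These results determine the point probabilities near the mean.
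\item \underline{Exponential random graphs:} Central limit theorems are known for ferromagnetic parameters \cite{FLSZ,W,LLL}, and a local version is known for the number of edges in the subcritical regime \cite{FLS}.
\end{itemize}

This leaves basic questions about the microcanonical ensemble unanswered. Is the number of graphs with exactly $m$ copies of $F$ a regular function of $m$? Does its logarithmic derivative, which is Boltzmann's inverse temperature, converge? Two conjectures on ensemble equivalence also live at this precision. The first is the formula of Squartini and Garlaschelli \cite{SG} for $S_n$ in terms of the canonical variance of the constraint. The second is the \emph{working hypothesis} of Dionigi, Garlaschelli, den Hollander and Mandjes \cite{DGHM}, according to which a non-vanishing gap $\Delta_n$ between the expected maximal eigenvalues implies BEE, and conversely apart from exceptional constraints. The analysis in \cite{dHM} concerns $\Delta_n/n$.

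We answer the two questions for every connected $F$ and in every phase. In the setting of \cite{dHM}, and away from the boundary of the equivalence phase, we then prove the formula of \cite{SG} in that phase and the first implication of the working hypothesis.

\subsection{Definitions and preliminaries}\label{ss.def}

\subsubsection{Subgraph counts}

We identify a graph $G$ on $[n]$ with its edge indicators $x=(x_e)$. We write $E$ for the number of edges, $N_H$ for the number of copies of $H$, and $\partial_ef=f|_{x_e=1}-f|_{x_e=0}$. For a set $S$ of pairs, $x_S=\prod_{e\in S}x_e$ and $v(S)$ is the number of vertices that $S$ spans. The homomorphism density of $H$ in a graph or graphon $h$ is $t(H,h)$.

Throughout, $F$ is a \emph{connected} graph with $v\ge3$ vertices and $k$ edges. Sorting homomorphisms by their image expresses $\hom(F,\cdot)$ as an integer combination of the $N_H$. Let $g$ be the greatest common divisor of the coefficients. The constrained quantity is either $X=N_F$ or $X=\hom(F,\cdot)/g$. In both cases
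\begin{equation}\label{X}
X=\sum_{H\in\mathcal H}c_HN_H=\kappa n^v\,[t(F,G)+O(1/n)],
\end{equation}
with $\kappa=1/|\mathrm{Aut}(F)|$ and $\kappa=1/g$, respectively. The $c_H$ are positive integers with greatest common divisor $1$. The graphs in $\mathcal H$ are connected and have at most $k$ edges, and all except $F$ have fewer than $v$ vertices.

The letters $c,C$ denote positive constants that do not depend on $n$, and $n$ is always large. A quantity is \emph{negligible} if it decays faster than every power of $n$. We write $\nabla f(m)=f(m+1)-f(m)$ and $\ell(u)=\log\frac u{1-u}$.

\subsubsection{Exponential random graphs and large deviations}

An \emph{exponential random graph model} (ERGM) is a law
\begin{equation}\label{ergm}
\PP(G)\propto\exp\Big(n^2\sum_i\beta_i\,t(H_i,G)\Big),
\end{equation}
with finitely many graphs $H_i$ and real parameters $\beta_i$. Examples are the uniform law and $G(n,p)$.

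Let $I(u)=\frac12u\log u+\frac12(1-u)\log(1-u)$ and $I(h)=\int_{[0,1]^2}I(h(x,y))\,dx\,dy$. The space of graphons with the cut metric is compact, each $t(H,\cdot)$ is continuous on it, and $I$ is lower semicontinuous. By \cite{CV} and Varadhan's lemma (see \cite{CD}), the graphon of $G$ satisfies under $\PP$ the large deviation principle (LDP) with speed $n^2$ and rate function
\[
\Phi(h)=I(h)-\sum_i\beta_i\,t(H_i,h)+\text{const},\qquad\min\Phi=0.
\]
We put
\[
\varphi(T)=\min\{\Phi(h)\colon t(F,h)=T\},\qquad T\in[0,1].
\]

\subsubsection{The two ensembles}\label{sss.ens}

Let $T_n^*\to T^*$ be attainable values of $t(F,\cdot)$. The microcanonical ensemble $\Pmic$ is uniform on $\{G\colon t(F,G)=T_n^*\}$. The canonical ensemble is $\Pcan(G)\propto\exp(n^2\theta_n^*t(F,G))$, where $\theta_n^*$ is chosen so that the mean of $t(F,G)$ is $T_n^*$. Since $\Pmic$ is $\Pcan$ conditioned on the constraint, the relative entropy is
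\begin{equation}\label{Sn}
S_n=-\log\Pcan\big(t(F,G)=T_n^*\big).
\end{equation}
With $\lambda$ the maximal eigenvalue of the adjacency matrix, put $\Delta_n=\EE_{\rm can}\lambda-\EE_{\rm mic}\lambda$.

By \cite{dHM}, the BEE-phase within $[2^{-k},1)$ is empty for $k\le4$ and is an interval $(T_1,T_2)$ for $k\ge5$. Let $\mathcal E$ be $(2^{-k},1)$ with the closure of the BEE-phase removed. For $T^*\in\mathcal E$, the number $u=(T^*)^{1/k}$ is the unique maximiser of
\begin{equation}\label{scalar}
y\mapsto\theta y^k-I(y)\qquad\text{at}\qquad\theta=\theta^*:=\frac{\ell(u)}{2ku^{k-1}}.
\end{equation}
For $\theta\ge0$, the maximisers of $\theta t(F,h)-I(h)$ are the constant graphons that maximise \eqref{scalar} \cite[Theorem 4.1]{CD}.

\subsection{Main results}\label{ss.main}

\subsubsection{Point probabilities}

Our first theorem says that the law of $X$ has no structure below the scale $n^{v-1}$, at any temperature.

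\begin{theorem}{\bf [Local limit theorem]}\label{thm:llt}
Let $\PP$ be an ERGM whose parameters may depend on $n$ but stay bounded.\\
(a) For $0\le j\le3$, $\ \sup_m|\nabla^j\PP(X=m)|\le Cn^{-(j+1)(v-1)}$.\\
(b) If $(X-a_n)/n^{v-1}$ converges in distribution, then the limit has a $C^2$ density $f$, and for $0\le j\le2$,
\[
\sup_m\Big|n^{(j+1)(v-1)}\nabla^j\PP(X=m)-f^{(j)}\Big(\frac{m-a_n}{n^{v-1}}\Big)\Big|\to0.
\]
\end{theorem}

The second theorem is our principal result. It applies to values of $m$ whose probability is as small as $\eee^{-cn^2}$.

\begin{theorem}{\bf [Local large deviations and convergence of the temperature]}\label{thm:main}
Let $\PP$ be any ERGM, and let $m_n$ be integers with $m_n/(\kappa n^v)\to T\in(0,1)$.\\
(a) $n^{-2}\log\PP(X=m_n)\to-\varphi(T)$.\\
(b) For every $\eps>0$ there is a $C$ such that, for large $n$ and all integers $m$ with $\eps\le m/(\kappa n^v)\le1-\eps$,
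\[
\PP(X=m-1)\,\PP(X=m+1)\ge(1-Cn^{2-2v})\,\PP(X=m)^2.
\]
(c) The function $\varphi$ is locally semiconcave on $(0,1)$. In particular, it has one-sided derivatives $\varphi'_+\le\varphi'_-$, which agree outside a countable set. All limit points of
\[
\kappa n^{v-2}\log\frac{\PP(X=m_n)}{\PP(X=m_n+1)}
\]
lie in $[\varphi'_+(T),\varphi'_-(T)]$.
\end{theorem}

\begin{corollary}{\bf [Erd\H{o}s--R\'enyi random graph]}\label{cor}
Let $\PP$ be the law of $G(n,p)$, with $p\in(0,1)$ fixed.\\
(a) If $m_n/(\kappa n^v)\to T\in(p^k,1)$ and $\varphi$ is differentiable at $T$, then $\varphi'(T)>0$ and
\[
\PP(X=m_n)\sim\frac{\varphi'(T)}{\kappa n^{v-2}}\,\PP(X\ge m_n).
\]
For $T\in(0,p^k)$ the same holds with $-\varphi'(T)$ and $\PP(X\le m_n)$.\\
(b) For every $\eps>0$ and large $n$, the sequence $\PP(X=m)$, $\eps\le m/(\kappa n^v)\le1-\eps$, is unimodal.
\end{corollary}

\subsubsection{Ensemble equivalence}

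\begin{theorem}{\bf [Relative entropy]}\label{thm:ent}
Let $T^*\in\mathcal E$, $u=(T^*)^{1/k}$ and $\gamma=(k-1)(1-u)\ell(u)$. Then $\gamma<1$, $\theta_n^*\to\theta^*$, and with $X=\hom(F,\cdot)/g$,
\[
S_n=\tfrac12\log(2\pi\Var_{\rm can}X)+o(1)=(v-1)\log n+\tfrac12\log\frac{4\pi k^2u^{2k-1}(1-u)}{g^2(1-\gamma)}+o(1).
\]
\end{theorem}

\begin{theorem}{\bf [No spectral signature without BEE]}\label{thm:gap}
If $T^*\in\mathcal E$, then $\Delta_n=O(n^{-1/9})$.
\end{theorem}

\subsubsection{Prescribing the number of edges as well}

Let $\Omega_n(M,m)$ be the number of graphs on $[n]$ with $E=M$ and $N_F=m$, and let
\[
s(p,T)=\max\{-I(h)\colon t(K_2,h)=p,\ t(F,h)=T\}.
\]
Interpolating between $h$ and the constant $p$ shows that $s(p,\cdot)$ is defined on an interval and is monotone on each side of $p^k$. It is therefore differentiable almost everywhere.

\begin{theorem}{\bf [Two exact constraints]}\label{thm:two}
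Let $p\in(0,1)$, and let $T\ne p^k$ be an interior point of this interval at which $s(p,\cdot)$ is differentiable. Let $\kappa=1/|\mathrm{Aut}(F)|$. If $M_n/\binom n2\to p$ and $m_n/(\kappa n^v)\to T$, then
\[
n^{-2}\log\Omega_n(M_n,m_n)\to s(p,T),\qquad
\kappa n^{v-2}\log\frac{\Omega_n(M_n,m_n+1)}{\Omega_n(M_n,m_n)}\to\partial_Ts(p,T).
\]
\end{theorem}

\subsection{Discussion and outline}\label{ss.disc}

{\bf 1.} For the uniform law, Theorem~\ref{thm:main} describes the number $\Omega_n(m)$ of graphs with $X=m$. Part (a) supplies the passage from a window to a single value that the variational formula of \cite{dHMRS} requires. Part (c) shows that the microcanonical inverse temperature converges to $\varphi'$, also in the BEE-phase, where the canonical one is constant \cite{dHM}. For triangles and $m\sim u^3\binom n3$ with $\frac12<u<1$, we have $\varphi(u^3)=I(u)+\frac12\log2$ by \cite{LZ}, and so
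\[
\frac{\Omega_n(m+1)}{\Omega_n(m)}=1-\frac{\ell(u)+o(1)}{u^2n}.
\]
Theorem~\ref{thm:two} removes the tolerance from the edge--triangle model of \cite{RS}, for every edge density and almost every triangle density.

\medskip\noindent
{\bf 2.} The order $n^{2-2v}$ in Theorem~\ref{thm:main}(b) is attained near the mean in $G(n,p)$, by Theorem~\ref{thm:llt}(b). Connectedness cannot be dropped: as noted in \cite{SS}, the homomorphism count of two disjoint edges is always a square.

\medskip\noindent
{\bf 3.} In the replica symmetric part of the BEE-phase, $\Delta_n/n$ has a negative limit \cite{dHM}. If $F$ has maximum degree at most $4$, then this part is the whole BEE-phase \cite{LZ}. For such $F$, Theorem~\ref{thm:gap} therefore completes the proof of the working hypothesis for all $T^*\in(2^{-k},1)$ other than $T_1$ and $T_2$. We do not prove that there is a gap under replica symmetry breaking, and we do not treat general families of constraints.

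\medskip\noindent
{\bf 4.} The proofs have two main steps. First, a coupling in the style of Edwards and Sokal \cite{ES} writes every ERGM as a mixture of uniform laws on subcubes in which a positive fraction of the pairs is free. This removes all dependence, at any temperature. On a subcube we use decoupling and hypercontractivity, following \cite{B,SS}. Second, to reach an atypical value $m$, we freeze all pairs outside a small random vertex set. What remains is a high-temperature system that can be tilted to have mean $m$. The tilt depends on the frozen pairs, but log-convexity is unaffected by tilting and survives summation. This is why the optimal graphons need not be known.

\medskip\noindent
{\bf Outline.} Theorem~\ref{thm:llt} is proved in Section~\ref{s.llt}, and Theorem~\ref{thm:main} and Corollary~\ref{cor} in Section~\ref{s.main}. Theorems~\ref{thm:ent}--\ref{thm:two} are proved in Sections~\ref{s.ent}--\ref{s.two}.

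\section{Proof of Theorem~\ref{thm:llt}}\label{s.llt}

\paragraph{Decomposition into subcubes.}
Let $U\subset[n]$ with $|U|\ge cn$, and fix $x_e$ for all pairs $e\not\subset U$. A law $Q$ on the remaining variables is \emph{admissible} if
\[
Q(x)\propto\exp\Big(\sum_Sb_Sx_S\Big),\qquad|b_S|\le Cn^{2-v(S)},
\]
where $S$ runs over sets of at most $C$ pairs in $U$. A given $S$ has $O(n^l)$ supersets of bounded size with $l$ further vertices. Hence $\sum_{S\ni e}|b_S|\le C$. For the same reason, an ERGM stays admissible when we tilt it by $\exp(\theta n^{2-v}X)$ with $\theta$ bounded and condition on the pairs outside $U$. All estimates below are uniform in $Q$, given the constants in this definition.

A \emph{subcube} is obtained by fixing some of the variables, and the other pairs are called \emph{free}. It is \emph{rich} if the free pairs form at least $cn^v$ copies of $K_v$.

\begin{lemma}{\bf [Subcube decomposition]}\label{lem:cube}
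For admissible $Q$ there is a random subcube $\omega$, coupled with $x\sim Q$, such that $x$ is uniform on $\omega$ given $\omega$, and $\omega$ is rich with probability at least $1-\eee^{-cn^2}$. With the same probability, a positive fraction of any prescribed set of order $n^2$ pairs in $U$ is free.
\end{lemma}

\begin{proof}
A \emph{pattern} is an event $\alpha=\{x|_S=z\}$ with $z\in\{0,1\}^S$. If $b_S<0$, then write
\[
b_Sx_S=b_S+|b_S|\sum_{z\ne(1,\dots,1)}1\{x|_S=z\}.
\]
This gives $Q(x)\propto\exp(\sum_\alpha a_\alpha1_\alpha(x))$ with $a_\alpha\ge0$, where the $a_\alpha$ of the patterns involving any given pair sum to at most $C$. Give $x$ and a set $\mathcal P$ of patterns the joint weight
\[
\prod_{\alpha\in\mathcal P}(\eee^{a_\alpha}-1)1_\alpha(x).
\]
Summing over $\mathcal P$ shows that $x$ has law $Q$. Given $\mathcal P$, the vector $x$ is uniform on the subcube $\omega=\bigcap_{\alpha\in\mathcal P}\alpha$. Given $x$, the patterns are included independently, with probabilities $(1-\eee^{-a_\alpha})1_\alpha(x)$. So we may assume that $\mathcal P\subset\mathcal P^+$, where $\mathcal P^+$ includes each $\alpha$ independently with probability $p_\alpha=1-\eee^{-a_\alpha}$.

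Let $Y$ count the copies of $K_v$ in $U$ none of whose pairs is involved in $\mathcal P^+$. Then $\EE Y\ge cn^v$, one pattern changes $Y$ by at most $L=Cn^{v-2}$, and $\sum p_\alpha\le Cn^2$. Freedman's inequality \cite{Fr}, applied to the martingale that reveals the patterns one by one, gives
\[
\PP(Y\le\EE Y-z)\le\exp\Big(-\frac{z^2}{2L^2\sum p_\alpha+2Lz}\Big).
\]
Take $z=\EE Y/2$. For the last claim, count single pairs instead of cliques.
\end{proof}

\paragraph{Characteristic functions on a subcube.}
Fix a rich subcube with its uniform law. Expand functions as $f=\sum_S\hat f(S)\chi_S$, where $S$ runs over sets of free pairs and $\chi_S=\prod_{e\in S}(2x_e-1)$. Since $X$ has non-negative coefficients,
\begin{equation}\label{coef}
0\le\hat X(S)\le Cn^{v-v(S)},
\end{equation}
and $\hat X(S)=0$ if $|S|>k$. Moreover, $\hat X(S)$ is at least $2^{-k}$ times the number of free copies of $F$ that contain $S$.

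Let $2\le w\le v$, and let $J$ be a subtree of $F$ with $w$ vertices. By richness, a positive fraction of all $w$-tuples of vertices lie in at least $cn^{v-w}$ free copies of $K_v$. Call these tuples \emph{heavy}. Then
\begin{equation}\label{heavy}
\hat X(S)\ge cn^{v-w}\quad\text{if $S$ is the copy of $J$ placed on a heavy tuple.}
\end{equation}

We use hypercontractivity in the form $\|f\|_q\le(q-1)^{d/2}\|f\|_2$, for $q\ge2$ and polynomials $f$ of degree $d$ in independent uniform signs \cite[Theorem 9.21]{OD}.

\begin{lemma}{\bf [Small perturbations]}\label{lem:pert}
Let $D_1,\dots,D_K,R$ be real polynomials of bounded degree in at most $n^2$ independent uniform signs. Suppose that the $D_b$ depend on disjoint sets of variables, that $\sum_b(1-|\EE\eee^{\ii D_b}|)\ge n^c$, and that $\|R\|_2\le n^{-c}$. Then $\EE\exp(\ii\sum_bD_b+\ii R)$ is negligible.
\end{lemma}

\begin{proof}
Replace $\eee^{\ii R}$ by its Taylor polynomial of order $q-1$. By hypercontractivity, the error is at most $\EE|R|^q\le C_qn^{-cq}$. The Taylor polynomial has polynomially many monomials, with bounded coefficients, and each monomial shares variables with $O_q(1)$ of the $D_b$. By independence of the other $D_b$, each monomial contributes at most $\exp(-n^c+O_q(1))$. Finally, $q$ is arbitrary.
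\end{proof}

\begin{lemma}{\bf [Fourier decay]}\label{lem:decay}
On a rich subcube, $\EE\eee^{\ii\xi X}$ is negligible, uniformly in $n^{21/20-v}\le|\xi|\le\pi$.
\end{lemma}

\begin{proof}
\emph{Decoupling.} Colour some of the free pairs with $j$ colours, and give each coloured variable $x_e$ an independent copy $x_e'$. For $\sigma\in\{0,1\}^j$, let $x^\sigma$ use the copies in the colours $l$ with $\sigma_l=1$. Put $\mathcal Df=\sum_\sigma(-1)^{|\sigma|}f(x^\sigma)$. Applying the Cauchy--Schwarz inequality once for each colour gives
\begin{equation}\label{CS}
|\EE\eee^{\ii f}|^{2^j}\le\EE\eee^{\ii\mathcal Df}.
\end{equation}
Call $S$ \emph{full} if it contains all colours. If $S$ is not full, then $\mathcal Dx_S=\mathcal D\chi_S=0$. For full $S$, the functions $\mathcal D\chi_S$ are centred and orthogonal, with squared norm $2^j$.

We use the following colourings. Take a connected graph $J$ on $[w]$ and disjoint vertex sets $V_{b,i}$ of size $s$, for $b\le K$ and $i\le w$. Call $\bigcup_iV_{b,i}$ the $b$-th \emph{piece}. For each edge $ii'$ of $J$ and each $b$, give the free pairs between $V_{b,i}$ and $V_{b,i'}$ the colour $ii'$. A full set meets each of the $w$ sets $\bigcup_bV_{b,i}$, so it spans at least $w$ vertices. If it spans exactly $w$, then it lies in one piece, because $J$ is connected.

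Consequently, for $\xi'\in\mathbb R$ and $\tau=|\xi'|n^v$, we can write $\mathcal D(\xi'X)=\sum_bD_b+R$. Here $D_b$ collects the full sets with $w$ vertices in piece $b$, and $R$ collects the full sets with more vertices. At most $C(Ks)^wn^l$ of the relevant full sets have $w+l$ vertices. So \eqref{coef} gives
\begin{equation}\label{norms}
\|D_b\|_2^2\le C\tau^2n^{-2w}s^w,\qquad\|R\|_2^2\le C\tau^2n^{-2w}s^w\,K^w/n.
\end{equation}

\emph{Splitting the frequency.} Write $\xi=2\pi r/c_F+\xi'$ with $r\in\mathbb Z$ and $|\xi'|\le\pi/c_F$. Let $\mathcal H_r$ be the set of $H\in\mathcal H$ for which $c_F$ does not divide $rc_H$. Then, modulo $2\pi$,
\[
\xi X\equiv X_r+\xi'X,\qquad X_r=\sum_{H\in\mathcal H_r}\frac{2\pi rc_H}{c_F}N_H.
\]
Let $w_0$ be the largest number of vertices of a graph in $\mathcal H_r$, with $w_0=1$ if $\mathcal H_r$ is empty. Since $F\notin\mathcal H_r$, we have $w_0<v$. If $\mathcal H_r$ is empty, then $c_F$ divides $r$, and so $\tau=|\xi|n^v\ge n^{21/20}$. Put $\eps=1/(40v)$. Since $(w+1)/2+1/20\le w-\eps$ for $w\ge2$, the following three cases are exhaustive.

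\emph{Case 1: $\tau\ge n^{v-\eps}$.} By richness there are $K\ge cn$ vertex-disjoint free copies of $F$. Use them as pieces, with $J=F$ and $s=1$. A monomial of $X$ has at most $k$ edges and is connected, so it is full only if it is one of these copies. Hence
\[
\mathcal D(\xi X)=\xi c_F\sum_b\prod_{e\in\text{copy }b}(x_e-x_e').
\]
The right-hand side of \eqref{CS} equals $[1-2^{-k}(1-\cos c_F\xi')]^K\le\exp(-cn^{1-2\eps})$.

\emph{Case 2: $n^{w/2+1/20}\le\tau\le n^{w-\eps}$ for some $w$ with $w_0<w\le v$.} Let $J$ be a subtree of $F$ with $w$ vertices, and take
\[
K=\lceil n^{3\eps}\rceil,\qquad s=\big\lceil(n^{w-\eps}/\tau)^{2/w}\big\rceil.
\]
Then $\tau^2n^{-2w}s^w\asymp n^{-2\eps}$, and $Ks=o(n)$ because $s\le2n^{1-4\eps}$. Averaging over a random choice of the $V_{b,i}$ shows that there is a choice for which at least $cK$ of the products $V_{b,1}\times\dots\times V_{b,w}$ contain $cs^w$ heavy tuples. For these $b$, \eqref{heavy} and \eqref{norms} give $\|D_b\|_2^2\asymp n^{-2\eps}$. By hypercontractivity,
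\[
|\EE\eee^{\ii D_b}|\le1-\tfrac12\EE D_b^2+\tfrac16\EE|D_b|^3\le1-cn^{-2\eps}.
\]
Also $\|R\|_2^2\le n^{-1/2}$ by \eqref{norms}, and $\mathcal DX_r=0$ because $w>w_0$. Now apply Lemma~\ref{lem:pert} and \eqref{CS}.

\emph{Case 3: $w_0\ge2$ and $\tau\le n^{w_0-\eps}$.} Among the graphs in $\mathcal H_r$ with $w_0$ vertices, let $J$ have the most edges. Use $K=\lceil n^\eps\rceil$ vertex-disjoint free copies of $J$ as pieces, with $s=1$. By the choice of $J$, these copies are the only full monomials of $X_r$. Therefore
\[
\mathcal DX_r=\frac{2\pi rc_J}{c_F}\sum_b\prod_{e\in\text{copy }b}(x_e-x_e').
\]
Since $rc_J/c_F\notin\mathbb Z$, each of the $K$ terms $Z$ satisfies $|\EE\eee^{\ii Z}|\le1-c$. By \eqref{norms}, $\|\mathcal D(\xi'X)\|_2^2\le Cn^{-\eps}$. Apply Lemma~\ref{lem:pert}, with $\mathcal D(\xi'X)$ as the perturbation.
\end{proof}

\paragraph{Fourier inversion.}
We say that an admissible law $Q$ is at \emph{high temperature} if
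\begin{equation}\label{dob}
\sum_{f\subset U}\max_x|\partial_e\partial_f\log Q(x)|\le1\qquad\text{for every pair }e\subset U.
\end{equation}
The Dobrushin interaction matrix then has row and column sums at most $\frac14$. F\"ollmer's covariance estimate \cite{Fo} gives $\Var_QY\le\sum_{e\subset U}\max_x|\partial_eY|^2$ for every function $Y$.

\begin{proposition}{\bf [Point probabilities]}\label{prop}
Let $Q$ be admissible.\\
(a) $\sup_m|\nabla^jQ(X=m)|\le Cn^{-(j+1)(v-1)}$ for $0\le j\le3$, and $\Var_QX\ge cn^{2v-2}$.\\
(b) If $Q$ is at high temperature and $\EE_QX=m\in\mathbb Z$, then $Q(X=m)\ge cn^{1-v}$.
\end{proposition}

\begin{proof}
On a rich subcube $\omega$, write $X=\mu_\omega+\sum_e\hat X(e)\chi_e+R$. By \eqref{coef} and \eqref{heavy} with $w=2$,
\[
\sigma_\omega^2:=\sum_e\hat X(e)^2\asymp n^{2v-2},\qquad\|R\|_2\le Cn^{v-3/2}.
\]
For $|\xi|\le n^{21/20-v}$ it follows that
\begin{equation}\label{gauss}
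\EE[\eee^{\ii\xi(X-\mu_\omega)}\mid\omega]=\prod_e\cos(\xi\hat X(e))+O(|\xi|\,\|R\|_2)=\eee^{-\xi^2\sigma_\omega^2/2}+O(n^{-9/20}).
\end{equation}
Insert \eqref{gauss} and Lemma~\ref{lem:decay} into
\[
\nabla^jQ(X=m\mid\omega)=\frac1{2\pi}\int_{-\pi}^\pi(\eee^{-\ii\xi}-1)^j\,\eee^{-\ii\xi m}\,\EE[\eee^{\ii\xi X}\mid\omega]\,d\xi.
\]
This gives the difference bounds in (a) conditionally on $\omega$, as well as
\begin{equation}\label{mix}
Q(X=m\mid\omega)=\frac{\eee^{-(m-\mu_\omega)^2/2\sigma_\omega^2}}{\sqrt{2\pi}\,\sigma_\omega}+O(n^{1-v-2/5}).
\end{equation}
Averaging over $\omega$ with Lemma~\ref{lem:cube} proves (a). In (b), the conditional mean $\mu_\omega$ has mean $m$ and variance at most $\Var_QX\le Cn^{2v-2}$. So with probability at least $\frac12$, the subcube is rich and $|\mu_\omega-m|\le Cn^{v-1}$. Now use \eqref{mix}.
\end{proof}

Theorem~\ref{thm:llt}(a) is Proposition~\ref{prop}(a) with $U=[n]$. By these bounds and the Arzel\`a--Ascoli theorem, every subsequence of the rescaled mass functions has a further subsequence that converges locally uniformly, together with the first two rescaled differences. The limit is $C^2$, and weak convergence identifies it as the density $f$. If we recentre at points that escape to infinity, then the same argument applies and tightness forces the limit to be zero. This gives the uniformity in (b). \qed

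\section{Proof of Theorem~\ref{thm:main}}\label{s.main}

\paragraph{Room to increase the count.}
Let $\partial t(h)$ be the symmetric kernel for which the derivative of $t(F,\cdot)$ at $h$ in the direction $y$ is $\int y\,\partial t(h)$. Define
\[
A(h)=\int(1-h)\,\partial t(h)=\sum_{f\text{ edge of }F}[t(F-f,h)-t(F,h)].
\]
This function is continuous in the cut metric.

\begin{lemma}{\bf [Minimisers are not saturated]}\label{lem:reg}
The function $\varphi$ is continuous on $(0,1)$. For every $\eps>0$ there are $a,c>0$ such that $\Phi(h)\ge\varphi(t(F,h))+c$ whenever $t(F,h)\in[\eps,1-\eps]$ and $A(h)\le a$.
\end{lemma}

\begin{proof}
Lower semicontinuity of $\varphi$ follows from compactness. Let $h$ be a minimiser for $T\in(0,1)$. Along the paths $(1-z)h$ and $(1-z)h+z$, $z\in[0,1]$, the density of $F$ is a non-constant monotone polynomial, and $\Phi$ is continuous. This gives upper semicontinuity.

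Suppose that $Z=\{h=0\}$ has positive measure. Put $h_z=b(h+z1_Z)$, where $b=1-O(z)$ is chosen so that $t(F,h_z)=T$. Since $I$ is convex and $I(0)=0$,
\[
I(h_z)\le b\,[I(h)+|Z|\,I(z)]\le I(h)+Cz-cz\log(1/z).
\]
The other terms of $\Phi$ change by $O(z)$, which contradicts minimality. So $h>0$ almost everywhere. Then $\partial t(h)>0$ almost everywhere, and $A(h)>0$ because $h\not\equiv1$. If the last claim of the lemma failed, then a limit of counterexamples would be a minimiser with $A(h)=0$.
\end{proof}

\paragraph{Fibres.}
Fix $a>0$ and a small $\rho>0$. Let $U$ contain each vertex with probability $\rho$, independently of each other and of $G$. The \emph{fibre} $\phi$ consists of $U$ and the values $x_e$, $e\not\subset U$. Let $G^+$ and $G^-$ be the graphs in the fibre that are complete and empty on $U$. Put $b=\frac14\kappa a\rho^2n^v$. The fibre is \emph{good at $m$} if
\[
\tfrac12\rho n\le|U|\le2\rho n\qquad\text{and}\qquad X(G^-)+b\le m\le X(G^+)-b.
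\]

\begin{lemma}{\bf [Most fibres are good]}\label{lem:most}
Let $G$ be any graph with $t(F,G)\ge a$ and $A(G)\ge a$, and let $|m-X(G)|\le b$. Then the fibre of $G$ is good at $m$ with probability at least $1-\eee^{-cn}$.
\end{lemma}

\begin{proof}
The monomials of $X$ have positive coefficients and degree at most $k$, so
\[
X(G^+)-X(G)\ge\sum_{e\subset U}(1-x_e)\,\partial_eX(G),\qquad X(G)-X(G^-)\ge\frac1k\sum_{e\subset U}x_e\,\partial_eX(G).
\]
The right-hand sides have means $\kappa\rho^2n^v[A(G)+o(1)]$ and $\kappa\rho^2n^v[t(F,G)+o(1)]$. One vertex of $U$ changes them by $O(n^{v-1})$. By the bounded differences inequality, both exceed $2b$ with probability at least $1-\eee^{-cn}$. The same inequality controls $|U|$.
\end{proof}

\begin{lemma}{\bf [Good fibres]}\label{lem:good}
Let $\rho$ be small enough in terms of $a$ and the model. Let $\phi$ be good at $m$, and put $w_\phi(l)=\PP(\phi,X=l)$. Then $w_\phi(m)>0$ and
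\[
w_\phi(m-1)\,w_\phi(m+1)\ge(1-Cn^{2-2v})\,w_\phi(m)^2.
\]
\end{lemma}

\begin{proof}
Let $\Psi$ be the exponent in \eqref{ergm}. Since $X(G^-)<m<X(G^+)$, there is a $\theta$ such that the law $Q\propto\exp(\Psi+\theta n^{2-v}X)$ on the fibre satisfies $\EE_QX=m$. We first bound $\theta$ independently of $\rho$. Comparing the normalising sum of $Q$ with one of its terms gives
\begin{equation}\label{tilt}
\Psi(G^\pm)+\theta n^{2-v}X(G^\pm)\le\EE_Q\Psi+\theta n^{2-v}m+\mathrm{Ent}(Q),
\end{equation}
where $\mathrm{Ent}$ is the Shannon entropy. The fibre has at most $2\rho^2n^2$ variables and $|\partial_e\Psi|\le C$. So $\mathrm{Ent}(Q)$ and the oscillation of $\Psi$ on the fibre are at most $C_0\rho^2n^2$, where $C_0$ depends only on the model. Choosing the sign in \eqref{tilt} to be that of $\theta$, we get $|\theta|\le8C_0/(\kappa a)$.

Thus $Q$ is admissible. The quantity $\partial_e\partial_f\log Q$ is $O((1+|\theta|)/n)$ if $e$ and $f$ share a vertex, and $O((1+|\theta|)/n^2)$ otherwise. So the sum in \eqref{dob} is $O((1+|\theta|)\rho)$, and $Q$ is at high temperature for small $\rho$.

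Write $q(l)=Q(X=l)$. Proposition~\ref{prop} gives $q(m)\ge cn^{1-v}$ and
\[
q(m-1)q(m+1)-q(m)^2=q(m)\nabla^2q(m-1)-\nabla q(m)\nabla q(m-1)=O(n^{4-4v}).
\]
This proves the claim for $q$. Since $w_\phi(l)$ is a constant times $\exp(-\theta n^{2-v}l)\,q(l)$, the claim for $w_\phi$ follows.
\end{proof}

\paragraph{Proof of (a).}
The upper bound follows from the LDP and the continuity of $\varphi$. For the lower bound, let $h$ be a minimiser for $T$. By Lemma~\ref{lem:reg} we can take $0<a<\min\{A(h),T/2\}$. The set
\[
\mathcal O=\{h'\colon A(h')>a,\ |t(F,h')-T|<a\rho^2/8\}
\]
is open and contains $h$, so $\PP(\mathcal O)\ge\exp(-n^2\varphi(T)-o(n^2))$. By Lemma~\ref{lem:most}, the fibre is good at $m_n$ with probability at least $\frac12\PP(\mathcal O)$. By Lemma~\ref{lem:good}, a good fibre contains a graph with $X=m_n$. Every graph in the fibre has conditional probability at least $\exp(-2C_0\rho^2n^2)$. Hence
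\[
\liminf_{n\to\infty}n^{-2}\log\PP(X=m_n)\ge-\varphi(T)-2C_0\rho^2.
\]
Let $\rho\downarrow0$.

\paragraph{Proof of (b).}
Take $a\le\eps/2$ from Lemma~\ref{lem:reg}, applied with $\eps/2$. That lemma, the LDP upper bound and part (a) give
\[
\PP(A(G)\le a\mid X=m)\le\eee^{-cn^2}.
\]
This is uniform in the stated range of $m$, as one sees by passing to subsequences along which $m/(\kappa n^v)$ converges. By Lemma~\ref{lem:most}, the fibres that are good at $m$ carry a fraction at least $1-\eee^{-cn}$ of $\PP(X=m)=\sum_\phi w_\phi(m)$. The Cauchy--Schwarz inequality and Lemma~\ref{lem:good} now give
\[
\sqrt{\PP(X=m-1)\PP(X=m+1)}\ge\sum_{\phi\text{ good at }m}\sqrt{w_\phi(m-1)w_\phi(m+1)}\ge(1-Cn^{2-2v})\,\PP(X=m).
\]

\paragraph{Proof of (c).}
By (a) and (b), for suitable $C$ the sequence
\[
m\mapsto n^{-2}\log\PP(X=m)+C\Big(\frac m{\kappa n^v}\Big)^2
\]
is finite and convex on the range in (b). Its linear interpolation, viewed as a function of $T=m/(\kappa n^v)$, converges to $-\varphi(T)+CT^2$. So this limit is convex. When convex functions converge on an interval, their slopes at points tending to an interior point $T$ accumulate only in the subdifferential of the limit at $T$. This is (c). \qed

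\paragraph{Proof of Corollary~\ref{cor}.}
Here $\Phi$ is convex and vanishes only at the constant $p$. Let $p^k<T<T'\le1$, and let $h$ be a minimiser for $T'$. Choose $z\in(0,1)$ with $t(F,(1-z)h+zp)=T$. Then $z\ge(T'-T)/k$ and $\varphi(T)\le(1-z)\varphi(T')$. Hence $\varphi$ is strictly increasing on $(p^k,1]$, and $\varphi'_+(T)\ge\varphi(T)/k>0$. In the same way, $\varphi$ is strictly decreasing on $[0,p^k)$ and $\varphi'_-(T)\le-\varphi(T)/k<0$ for $T\in(0,p^k)$.

(a) By semiconcavity, $\varphi'_\pm$ are continuous at a point of differentiability. So, given $\eps>0$, Theorem~\ref{thm:main}(c) provides a $\delta>0$ such that
\[
\Big|\kappa n^{v-2}\log\frac{\PP(X=m)}{\PP(X=m+1)}-\varphi'(T)\Big|\le\eps\qquad\text{for }m_n\le m\le m_n+\delta n^v.
\]
Sum the resulting geometric series. The larger values of $m$ contribute an exponentially small fraction, by the LDP and Theorem~\ref{thm:main}(a). The lower tail is treated identically.

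(b) If $|m-\EE X|\ge\delta n^v$, then $\nabla\PP(X=m)$ has the sign of $\EE X-m$, by Theorem~\ref{thm:main}(c) and the signs of $\varphi'_\pm$.

Next take $U=[n]$ and tilt $\PP$ by $\exp(\theta n^{2-v}X)$. For $|\theta|$ below a small constant, the tilted law is at high temperature. Its mean has $\theta$-derivative $n^{2-v}\Var X\asymp n^v$. So for small $\delta$, each $m$ with $|m-\EE X|\le\delta n^v$ is the mean for some $\theta\asymp(m-\EE X)/n^v$. Proposition~\ref{prop} gives
\[
\log\frac{\PP(X=m+1)}{\PP(X=m)}=-\theta n^{2-v}+O(n^{1-v}).
\]
This has the sign of $\EE X-m$ when $|m-\EE X|\ge Cn^{v-1}$.

In the remaining window, the classical central limit theorem for $X$ lets us apply Theorem~\ref{thm:llt}(b) with a Gaussian density $f$. The derivative $f'$ has a single zero, at which $f''<0$. So $\nabla\PP(X=m)$ changes sign exactly once. \qed

\section{Proof of Theorem~\ref{thm:ent}}\label{s.ent}

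The second derivative of \eqref{scalar} at $u$ equals $(\gamma-1)/(2u(1-u))$, so $\gamma\le1$. If $\gamma=1$, then the third derivative must vanish too, which forces $u=(k-1)/k$ and $\log(k-1)=k/(k-1)$. No integer $k$ satisfies this equation. Hence $\gamma<1$.

For $\theta$ near $\theta^*$, the maximiser $u(\theta)$ is therefore unique, continuous and strictly increasing. The mean of $t(F,G)$ is increasing in $\theta$, and it tends to $u(\theta)^k$ by the LDP. It follows that $\theta_n^*\to\theta^*$.

We need a central limit theorem that allows the parameter to vary with $n$ (for fixed parameters, see \cite{FLSZ,W}), and some of its ingredients are used again in Section~\ref{s.gap}. Let $\theta=\theta_n\to\theta^*$ be arbitrary, let $\PP(G)\propto\exp(n^2\theta t(F,G))$, and let $u$ and $\gamma$ now refer to $u(\theta)$. Write
\[
d_i=\frac1n\sum_lx_{il},\qquad d_{ij}=\frac1n\sum_lx_{il}x_{jl},\qquad D_e=\partial_e\big(n^2t(F,\cdot)\big).
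\]
The conditional probability of the edge $e$ given all other pairs is $\pi_e=\ell^{-1}(\theta D_e)$.

Up to $O(1/n)$, $D_{ij}$ is a sum of $2k$ densities of graphs with $k-1$ edges and two non-adjacent roots, placed at $i$ and $j$. We use the standard counting lemma in the following form. In a rooted density, the factors $x_e$ that do not involve a root can be replaced by the entries of a symmetric $[0,1]$-valued matrix $y$, at a cost $O(\|x-y\|_\square)$. Here $\|y\|_\square=n^{-2}\max_{B,B'}|\sum_{B\times B'}y_{ij}|$. If $y$ is constant, then what remains is a monomial in $y,d_i,d_j,d_{ij}$.

\paragraph{Degrees and codegrees.}
The second half of the next proof follows the fixed-point arguments of \cite{BBS,CDey}.

\begin{lemma}{\bf [Uniform quasirandomness]}\label{lem:quasi}
Let $\mathcal A$ be the set of graphs with $|d_i-u|\le n^{-1/4}$ and $|d_{ij}-u^2|\le n^{-1/4}$ for all $i\ne j$. Then $\PP(\mathcal A^c)$ is negligible.
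\end{lemma}

\begin{proof}
\emph{A rough estimate.} Fix $\eps>0$ and a much smaller $\delta>0$. By the LDP, $\|x-u\|_\square\le\delta$ outside an event of probability $\eee^{-cn^2}$. Fix $i\ne j$, and condition on a graph $G-i$ within cut distance $2\delta$ of $u$. By the counting lemma, the conditional weight of the row $(x_{il})_l$ is
\[
\exp\Big(n\theta\sum_{a\in V(F)}u^{k-\deg a}\,d_i^{\,\deg a}+O(\delta n)\Big).
\]
Let $y$ be the two-step function obtained by averaging this row over the neighbourhood of $j$ and over its complement. There are $O(n^2)$ possibilities for $y$, and each comes from at most $\exp(-2n\int I(y)+O(1))$ rows. By the AM--GM and Jensen inequalities, the sum over $a$ is at most $2\int y^k+(v-2)u^k+O(1/n)$, and this bound is attained when $y\equiv u$. Comparing with the rows for which $d_i=u+O(1/n)$, we find that a given $y$ has conditional probability at most
\[
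\exp\Big(2n\int[\theta y^k-I(y)]-2n[\theta u^k-I(u)]+O(\delta n)\Big).
\]
Since $u$ is the unique maximiser, $\int|y-u|\le\eps$ outside an event of probability $\eee^{-cn}$. By a union bound, all $d_i-u$ and $d_{ij}-u^2$ are $O(\eps)$ outside a negligible event. The same then holds for all $\pi_e-u$.

\emph{Improving the estimate.} We use \cite[Theorem 1.5]{C}: if $(x,x')$ is exchangeable, $\Gamma$ is antisymmetric, $f(x)=\EE[\Gamma(x,x')\mid x]$, and $\EE[\,|(f(x)-f(x'))\Gamma(x,x')|\mid x]\le V$, then $\PP(|f|\ge z)\le2\eee^{-z^2/V}$.

Let $x'$ be obtained by resampling a uniformly chosen pair in a set $S$, and let $\Gamma=|S|\sum_{e\in S}(x_e-x'_e)$. Since $\sum_{e}|\partial_{e'}\pi_e|\le C$ for every $e'$, we get
\[
\PP\Big(\Big|\sum_{e\in S}(x_e-\pi_e)\Big|\ge z\Big)\le2\exp(-cz^2/|S|).
\]
This also holds conditionally on any variables outside $S$. Apply it to the at most $4^n$ cuts, to each row $i$, and to the part of row $i$ in the neighbourhood of $j$ (given $G-i$). Outside a negligible event, each of
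\[
\|x-\pi\|_\square,\qquad d_i-\frac1n\sum_l\pi_{il},\qquad d_{ij}-\frac1n\sum_l\pi_{il}x_{jl}
\]
is $O(n^{-1/3})$.

Let $\bar\pi=\max_e\pi_e$. Up to errors $O(n^{-1/3})$, we obtain in turn $d_i\le\bar\pi$, $d_{ij}\le\bar\pi^2$, $D_e\le2k\bar\pi^{k-1}$, and
\[
\bar\pi\le\ell^{-1}(2k\theta\bar\pi^{k-1}).
\]
The map on the right has the fixed point $u$, with derivative $\gamma<1$ there, and $\bar\pi=u+O(\eps)$. For small $\eps$ it follows that $\bar\pi\le u+O(n^{-1/3})$. The reverse inequalities give $\min_e\pi_e\ge u-O(n^{-1/3})$, and the lemma follows.
\end{proof}

Put $\eta=n^{-1/8}$. Consider a graph that is in $\mathcal A$ or differs from such a graph in one pair. The matrix $(x-u\mathbf 1\mathbf 1^T)^2$ has diagonal entries $O(n)$ and off-diagonal entries $O(n^{3/4})$. Hence
\begin{equation}\label{op}
\|x-u\mathbf 1\mathbf 1^T\|_{\rm op}\le C\eta n,\qquad\|x-u\|_\square\le C\eta.
\end{equation}
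The counting lemma then gives $D_e=2ku^{k-1}+O(\eta)$ and $\sum_f\partial_fD_e=2k(k-1)u^{k-2}+O(\eta)$. Since $\partial_eD_f=\partial_fD_e\ge0$, the mean value theorem shows that on $\mathcal A$,
\begin{equation}\label{der}
D_e=2ku^{k-1}+O(\eta),\qquad\partial_e\sum_f\pi_f=\gamma+O(\eta).
\end{equation}

\paragraph{The variance.}
The next lemma is a form of Newman's inequality \cite{N}. Positive association was applied to ERGMs in \cite{GN}.

\begin{lemma}{\bf [Functions with small increments]}\label{lem:fkg}
If $|R|\le n^C$, and $|\partial_eR|\le C\eta$ on $\mathcal A$ for all $e$, then $\Var R\le C^2\eta^2\Var E$ up to a negligible error.
\end{lemma}

\begin{proof}
If $x\le y$ both lie in $\mathcal A$, then so does every graph between them. So the functions $R_\pm=C\eta E\pm R$ are increasing on $\mathcal A$. Extend them to increasing functions of all graphs, by taking at $y$ the maximum over $\{x\in\mathcal A\colon x\le y\}$, or the minimum over $\mathcal A$ if this set is empty. Since $\theta\ge0$, the FKG inequality shows that the extensions have non-negative covariance. By Lemma~\ref{lem:quasi}, this covariance differs negligibly from $\Cov(R_+,R_-)=C^2\eta^2\Var E-\Var R$.
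\end{proof}

By the definition of $\pi_e$,
\[
\Cov\Big(E-\sum_e\pi_e,\,E\Big)=\sum_e\EE[\pi_e(1-\pi_e)]=\binom n2[u(1-u)+O(\eta)].
\]
By \eqref{der}, Lemma~\ref{lem:fkg} applies to $\sum_e\pi_e-\gamma E$. So the left-hand side is $[1-\gamma+O(\eta)]\Var E+o(1)$. The lemma also applies to $n^2t(F,\cdot)-2ku^{k-1}E$. We conclude that
\begin{equation}\label{var}
\Var E\sim\frac{n^2u(1-u)}{2(1-\gamma)},\qquad\Var\big(n\,t(F,G)\big)\to\Sigma^2:=\frac{2k^2u^{2k-1}(1-u)}{1-\gamma},
\end{equation}
where $\Sigma$ is evaluated at $\theta^*$.

The second derivative at $z$ of the cumulant generating function of $n\,t(F,G)$ under $\Pcan$ is the variance at the parameter $\theta_n^*+z/n$. Since \eqref{var} holds for every sequence tending to $\theta^*$, this derivative converges to $\Sigma^2$, locally uniformly in $z$. Hence $n(t(F,G)-T_n^*)$ converges in distribution to $N(0,\Sigma^2)$. As $X=n^vt(F,G)/g$, Theorem~\ref{thm:llt}(b) gives
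\begin{equation}\label{point}
\Pcan\big(t(F,G)=T_n^*\big)\sim\frac{g}{\sqrt{2\pi}\,\Sigma\,n^{v-1}}.
\end{equation}
Together with \eqref{Sn} and \eqref{var}, this proves the theorem. \qed

\section{Proof of Theorem~\ref{thm:gap}}\label{s.gap}

We keep the notation of Section~\ref{s.ent}, with $\PP=\Pcan$ and $m=n^vT_n^*/g$. Put
\[
R=n\lambda-\frac{n^2t(F,G)}{ku^{k-1}}.
\]
The two ensembles give $t(F,G)$ the same mean, so $n\Delta_n=\EE R-\EE[R\mid X=m]$.

Consider a graph for which \eqref{op} was proved, and let $\psi\ge0$ be a unit eigenvector for $\lambda$. By \eqref{op}, $\lambda=n[u+O(\eta)]$ and $\|\psi-n^{-1/2}\mathbf 1\|_2\le C\eta$. The equation $\lambda\psi_i=\sum_lx_{il}\psi_l$ then gives $\psi_i=n^{-1/2}[1+O(\eta)]$ for every $i$. By the variational characterisation of $\lambda$, the increment $\partial_{ij}\lambda$ lies between the values of $2\psi_i\psi_j$ for the graphs without and with the edge $ij$. So $n\,\partial_e\lambda=2+O(\eta)$ on $\mathcal A$, and \eqref{der} gives
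\[
|\partial_eR|\le C\eta\quad\text{on }\mathcal A.
\]
Lemma~\ref{lem:fkg} and \eqref{var} yield $\Var R\le C\eta^2n^2$.

Let $\omega$ be the subcube of Lemma~\ref{lem:cube}. Write $R-\EE R=R_1+R_2$, with $R_1=\EE[R\mid\omega]-\EE R$. By \eqref{mix} and \eqref{point}, $\PP(X=m\mid\omega)\le C\,\PP(X=m)$ for rich $\omega$. Therefore
\[
\EE[\,|R_1|\mid X=m]\le C\,\EE|R_1|+o(1)\le C\eta n.
\]

For $R_2$ we use that every function $f$ on a uniform cube satisfies $\|f-\EE f\|_q\le C_q\|(\sum_e|\partial_ef|^2)^{1/2}\|_q$ for $q\ge2$ \cite[Theorem 2]{BBLM}. Apply this given $\omega$, average over $\omega$, and use Lemma~\ref{lem:quasi}. This gives $\|R_2\|_q\le C_q\eta n$. By H\"older's inequality and \eqref{point},
\[
\EE[\,|R_2|\mid X=m]\le\PP(X=m)^{-1/q}\,\|R_2\|_q\le C_q\,\eta\,n^{1+(v-1)/q}.
\]
Taking $q=100v$, we obtain $\Delta_n=O(n^{-1/8+1/100})=O(n^{-1/9})$. \qed

\section{Proof of Theorem~\ref{thm:two}}\label{s.two}

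Here $X=N_F$ and $\PP$ is uniform. We follow Section~\ref{s.main}, with a two-dimensional tilt.

\paragraph{The maximisers are not saturated.}
For a unit vector $\nu\in\mathbb R^2$, put $L_\nu=\nu_1+2\kappa\nu_2\,\partial t(h)$, and define
\[
B(h)=\min_{|\nu|=1}\int\big[(L_\nu)_+(1-h)+(L_\nu)_-\,h\big].
\]
For a polynomial $P$, the integrals of $P(\partial t(h))$ and $hP(\partial t(h))$ are linear combinations of densities of simple graphs. By Weierstrass approximation, $B$ is continuous in the cut metric.

Let $h$ be a maximiser for $(p,T)$, and let $h_z=(1-z)h+zp$. Differentiability of $s(p,\cdot)$ gives
\[
I(h)-I(h_z)\le C\,|t(F,h_z)-T|\qquad\text{for small }z.
\]
If $h\in\{0,1\}$ on a set of positive measure, then the left-hand side is at least $cz\log(1/z)$, while the right-hand side is $O(z)$ (this argument is from \cite{KRRS}). If $\partial t(h)$ is constant, then the right-hand side is $O(z^2)$, while the left-hand side is at least $z[I(h)-I(p)]$, and $I(h)>I(p)$ because $T\ne p^k$. Hence $0<h<1$ almost everywhere and $\partial t(h)$ is not constant. It follows that $B(h)>0$.

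For small $\eps$, the functions $1$ and $\partial t(h)$ are linearly independent on $\{\eps<h<1-\eps\}$. Perturb $h$ on this set by their linear combinations. The inverse function theorem shows that $s$ is defined near $(p,T)$ and is lower semicontinuous there. By compactness, there are $a,c>0$ and a closed neighbourhood $\mathcal N$ of $(p,T)$ such that
\begin{equation}\label{gap2}
-I(h')\le\inf_{\mathcal N}s-c\quad\text{if }(t(K_2,h'),t(F,h'))\in\mathcal N\text{ and }B(h')\le a.
\end{equation}
Indeed, a limit of counterexamples would be a maximiser for $(p,T)$ with $B=0$.

\paragraph{Good fibres.}
For a graph $G$, put $L_{\nu,e}=\nu_1+\nu_2n^{2-v}\partial_eX(G)$. Call a fibre \emph{good at $(M,m)$} if $\frac12\rho n\le|U|\le2\rho n$ and it contains a graph $G$ such that
\begin{gather}
|E(G)-M|+n^{2-v}|X(G)-m|\le\tfrac1{16}a\rho^2n^2,\label{g1}\\
\sum_{e\subset U}\big[(L_{\nu,e})_+(1-x_e)+(L_{\nu,e})_-\,x_e\big]\ge\tfrac14a\rho^2n^2\quad\text{for all unit vectors }\nu.\label{g2}
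\end{gather}
If $B(G)>a$, then the sum in \eqref{g2} has mean at least $[\frac12a-o(1)]\rho^2n^2$. The bounded differences inequality and a finite net of directions show that \eqref{g2} holds with probability at least $1-\eee^{-cn}$. This replaces Lemma~\ref{lem:most}.

Fix a good fibre, with $\rho$ small. On it, each $L_{\nu,e}$ varies by $O(\rho)$. So the graph with $x_e=1\{L_{\nu,e}>0\}$ for $e\subset U$ satisfies
\[
\nu_1(E-M)+\nu_2n^{2-v}(X-m)\ge\tfrac18a\rho^2n^2.
\]
Hence $(M,m)$ is interior to the convex hull of the values of $(E,X)$ on the fibre. It is therefore the mean under some law $Q\propto\exp(\theta_1E+\theta_2n^{2-v}X)$. The inequality \eqref{tilt}, with the above graph for $\nu=\theta/|\theta|$ in place of $G^\pm$, gives $|\theta|\le C/a$ independently of $\rho$. As before, $Q$ is admissible and at high temperature.

By \eqref{g2}, for each $\nu$ at least $cn^2$ pairs in $U$ satisfy $|L_{\nu,e}|\ge a/16$. For small $\rho$, these pairs satisfy $|L_{\nu',e}|\ge a/20$ throughout the fibre, for all $\nu'$ near $\nu$. On a subcube, $2\hat X(e)$ is the mean of $\partial_eX$. So Lemma~\ref{lem:cube} and a finite net show that, with probability at least $1-\eee^{-cn^2}$, the subcube is rich and
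\begin{equation}\label{nondeg}
\text{for every }\nu,\text{ at least $cn^2$ free pairs satisfy }|\nu_1+2\nu_2n^{2-v}\hat X(e)|\ge c.
\end{equation}

\paragraph{Fourier estimates.}
On such a subcube, let $f=\xi_1E+\xi_2X$ with $\xi\in[-\pi,\pi]^2$. Put $\zeta=|(\xi_1,n^{v-2}\xi_2)|$. There are three ranges.

If $|\xi_2|n^v\ge n^{31/20}$, then Case 1, or Case 2 with $w\ge3$, of Lemma~\ref{lem:decay} applies to $\xi_2X$. These colourings use at least two colours, so $\mathcal DE=0$, and $\EE\eee^{\ii f}$ is negligible.

If $|\xi_2|n^v<n^{31/20}$ and $\zeta\ge n^{-19/20}$, then use \eqref{nondeg} to choose $K=\lceil n^{1/20}\zeta^{-2}\rceil$ free pairs with $c\zeta\le|\hat f(e)|\le\pi/2+o(1)$. Give them all the same colour. Then
\[
\mathcal Df=\sum_e\hat f(e)(\chi_e-\chi_e')+R,\qquad\|R\|_2^2\le CK\zeta^2/n\le n^{-1/2},
\]
by \eqref{coef}. The $e$-th summand has characteristic function $\cos^2\hat f(e)\le1-c\zeta^2$ at $1$. By Lemma~\ref{lem:pert}, $\EE\eee^{\ii f}$ is again negligible.

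If $\zeta<n^{-19/20}$, then \eqref{gauss} holds for $f$, with the same proof. By \eqref{coef} and \eqref{nondeg}, the variance of the linear part of $f$ is of order $n^2\zeta^2$.

Fourier inversion and Chebyshev's inequality now give, as in Proposition~\ref{prop},
\[
Q(E=M,X=m)\ge cn^{-v},\qquad\sup_l|\nabla_l^jQ(E=M,X=l)|\le Cn^{-v-j(v-1)}\quad(j\le2).
\]
So the conclusion of Lemma~\ref{lem:good} holds for $w_\phi(l)=\PP(\phi,E=M,X=l)$.

\paragraph{Conclusion.}
Let $(p',T')$ be interior to $\mathcal N$. By \eqref{gap2}, its maximisers satisfy $B>a$. Let $\mathcal O$ be the open set of graphons with $B>a$ whose two densities are close enough to $(p',T')$ for \eqref{g1} to hold. The proof of Theorem~\ref{thm:main}(a) then gives
\[
n^{-2}\log\Omega_n(M,m)\to s(p',T')\quad\text{whenever}\quad\Big(\frac{M}{\binom n2},\frac m{\kappa n^v}\Big)\to(p',T').
\]
This proves the first claim. Together with \eqref{gap2} and the LDP, it also gives $\PP(B(G)\le a\mid E=M,X=m)\le\eee^{-cn^2}$, uniformly for densities in a smaller neighbourhood of $(p,T)$. The Cauchy--Schwarz step in the proof of Theorem~\ref{thm:main}(b) now shows that
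\[
m\mapsto n^{-2}\log\Omega_n(M_n,m)+C\Big(\frac m{\kappa n^v}\Big)^2
\]
is convex for $m/(\kappa n^v)$ near $T$. Its limit $T'\mapsto s(p,T')+CT'^2$ is differentiable at $T$, so the slopes at $m_n$ converge to the derivative. This is the second claim. \qed

\end{document}
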